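# Outage and Ergodic Capacity Regions of the Multi-Antenna Broadcast Channel Under Channel Estimation Errors, to Within a Constant

Claude

*Autonomous unpublished manuscript*

## Abstract

A multi-antenna transmitter that serves $K$ users knows their channels only through estimates, and the capacity region of the resulting broadcast channel is unknown. In two regimes we determine this region to within a constant that depends neither on the power $P$ nor on the variance $\sigma^2$ of the estimation error. The first regime is $\sigma^2\le P^{-1/2}$. There the result holds for the *estimation-induced outage (EIO) capacity region* of the non-ergodic channel, at every outage probability, and for block fading with any coherence time. For these channels even the degrees of freedom appear to have been unknown. The second regime is fast fading with $\sigma^2\le(\log P)^{-(K-1)}$, which includes $\sigma^2=P^{-\alpha}$ for every $\alpha>0$. In both regimes, rate splitting with zero-forcing beams is optimal to within the constant. Two examples locate the limits of these results. The exponent $1/2$ is sharp for errors that take finitely many values. For a two-user fast Ricean channel, the gap is bounded if and only if $\sigma^2\log P$ is bounded.

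## I. INTRODUCTION

A transmitter with several antennas can serve several users at once, provided that it can steer each signal away from the other users. With perfect channel state information at the transmitter (CSIT) the capacity region is known [2]. In practice the CSIT comes from training and feedback, and the estimation error lets part of every signal leak to every user.

We consider $M$ transmit antennas and $K$ single-antenna users, with $2\le K\le M$. At time $t$, user $k$ receives

$$Y_{k,t}=\mathbf H_{k,t}^{\mathsf T}X_t+Z_{k,t},\qquad \mathbf H_{k,t}=\hat{\mathbf H}_{k,t}+\sigma\mathbf G_{k,t}. \tag{1}$$

The input $X_t\in\mathbb C^M$ has average power at most $P$, and the noise is i.i.d. $\mathcal{CN}(0,1)$. The estimates $\hat{\mathbf H}_{k,t}$ are known to all terminals. The errors $\mathbf G_{k,t}\sim\mathcal{CN}(0,I_M)$ are independent of the estimates and across users, and the transmitter never learns them. We take $0<\sigma\le1$.

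### A. Motivation

Piantanida, Matz and Duhamel [1] observed that an estimation error which stays fixed during a codeword cannot be averaged out. They introduced the EIO capacity: the largest rate that, given the estimate, is decodable except on a set of channels of prescribed probability. They characterized it for a single user and used it to weigh training and feedback against rate. Their paper ends by asking for the extension to multiuser channels, with the multi-antenna broadcast channel as the first example.

The broadcast channel is the case in which estimation errors matter most. For one user they cost a bounded number of bits. For several users they can remove the multiplexing gain.

The standard remedy is *rate splitting* [7], [8]. Private streams are sent on zero-forcing beams, at a power low enough for the leakage to stay at the noise level. The remaining power carries a stream that all users decode. We prove that, in the two regimes described in the abstract, no code improves on this by more than a constant at any point of the capacity region.

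### B. Related Results

It is customary to put $\sigma^2=P^{-\alpha}$ with $0\le\alpha\le1$ and to study the degrees of freedom (DoF), that is, the coefficient of $\log P$. The full multiplexing gain is retained exactly when $\alpha=1$ [5], [6]. Rate splitting attains $1+(K-1)\alpha$ sum DoF.

Davoodi and Jafar [9] proved the matching DoF converse by their method of aligned images, settling a conjecture of Lapidoth, Shamai and Wigger [3]. Piovano and Clerckx [10] derived the DoF region from it. The converse of [9] has two limitations.

First, it leaves a term of order $\log\log P$, so it does not give a constant gap. Constant-gap results are available in other settings, for instance for rate splitting with two users and perfect CSIT [14], and for two users with delayed CSIT [15].

Second, it assumes that the fading coefficients have a bounded joint density over time. This excludes any channel that stays constant for two channel uses, and hence the non-ergodic setting of [1]. The assumption is substantive. The coherence time can change the DoF of a network [11], and constant channels with finitely many generic states have $MK/(M+K-1)$ sum DoF [12], [13]. The converse arguments that do apply to constant channels compare several copies of one receiver [3], [4]. For two users, arguments of this kind give at most $(4+2\alpha)/3$ sum DoF (cf. [7]), which exceeds $1+\alpha$ whenever $\alpha<1$.

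Our proofs build on the following earlier ideas.

- The first converse uses receiver copies as in [3], [4], together with noisy side information in the spirit of [16].
- The resampling step of the second converse is an entropy version of the aligned images argument [9]. Its single-letter part adapts the energy method for projections of measures [17], [18].
- The constellation of Section IV-B adapts the Kakeya set constructions of [19], [20]. It is used in the alternating scheme of [21].

The new element in both converses is a cancellation among users. Interference that a user cannot resolve occupies the lowest signal levels at that user. Summed over the users, this loss cancels whatever was gained at the highest levels.

### C. Outline

Section II defines the capacity regions and states the coding theorems. Section III proves them. Section IV studies two examples with two users, and Section V lists what remains open. Two technical lemmas are proved in the appendices.

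## II. CAPACITY REGIONS AND CODING THEOREMS

### A. Notation

Logarithms are natural, $x_+=\max\{x,0\}$ and $\log_+x=(\log x)_+$. Entropy and differential entropy are $H(\cdot)$ and $h(\cdot)$, and $|\cdot|$ is the Euclidean norm. In multi-letter expressions, a signal without a time index stands for the whole sequence. The letter $C$ denotes a constant that depends only on $M$ and may change from line to line. Put

$$L=\log(1+\sigma^2P),\qquad B=\log\frac1{\sigma^2},\qquad B_P=\log\frac{1+P}{1+\sigma^2P},\qquad \lambda=\log(1+L).$$

If $\sigma^2P\ge1$, then $B-\log2\le B_P\le B$. For a $K\times M$ matrix $\hat{\mathbf h}$ of rank $K$, with rows $\hat{\mathbf h}_k^{\mathsf T}$ and extreme singular values $s_{\max}$ and $s_{\min}$, let

$$\kappa(\hat{\mathbf h})=1+\log_+s_{\max}+\log_+(1/s_{\min}).$$

We use two elementary facts.

**(F1)** Let $Y$ be the output of an additive Gaussian noise channel with input $X$. Obtain $Y'$ by adding independent Gaussian noise that multiplies the noise variance at time $t$ by $e^{b_t}\ge1$. If $W-X-Y$ is a Markov chain, then

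$$0\le I(W;Y)-I(W;Y')\le I(X;Y|Y')\le\sum_tb_t .$$

**(F2)** If $G\sim\mathcal{CN}(0,1)$, the density of $1+aG$ on the disc $|z|\le1/2$ is bounded uniformly in $a>0$. Hence $\mathbb E\log_+|1+aG|^{-2}\le C$.

### B. Problem Definition

The messages $W_1,\dots,W_K$ are independent and uniform. The encoder maps the messages and the whole sequence of estimates to $X_1,\dots,X_n$, with $\sum_t\mathbb E|X_t|^2\le nP$. Decoder $k$ knows the estimates and its own channel. In the non-ergodic case the latter assumption is harmless, since a fixed channel can be learned from a vanishing fraction of pilots.

*Definition 2.1:*

(i) In the *non-ergodic* channel, the estimate $\hat{\mathbf h}$ is given and the errors are drawn once for the whole codeword. Let $0<\gamma<1$. A rate tuple is $\gamma$-achievable if, for every $\epsilon>0$ and all large $n$, some code with at least these rates satisfies

$$\Pr\{\mathbf G:\ \text{every user has average error probability at most }\epsilon\}\ge1-\gamma .$$

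The closure of the set of such tuples is the *EIO capacity region* $\mathcal C_{\rm EIO}(\gamma,\hat{\mathbf h})$.

(ii) In the *block-fading* channel, $(\hat{\mathbf H},\mathbf G)$ is constant over blocks of $n_c$ channel uses and i.i.d. across blocks. The law of $\hat{\mathbf H}$ is arbitrary, subject to $\bar\kappa=\mathbb E\,\kappa(\hat{\mathbf H})<\infty$. The usual capacity region of this channel is denoted by $\mathcal C_{\rm E}(n_c)$. *Fast fading* means $n_c=1$.

Two regions are *within* $\Delta$ of each other if, whenever $(R_k)_k$ belongs to one of them, $((R_k-\Delta)_+)_k$ belongs to the other.

### C. Coding Theorems

Define

$$\mathcal R(P,\sigma)=\Big\{R\in\mathbb R_+^K:\ \sum_{k\in\mathcal A}R_k\le\log(1+\sigma^2P)+|\mathcal A|\log\frac{1+P}{1+\sigma^2P}\ \text{ for all }\mathcal A\subseteq\{1,\dots,K\}\Big\}. \tag{2}$$

*Theorem 2.2 (non-ergodic and block fading):*

(i) The region $\mathcal C_{\rm EIO}(\gamma,\hat{\mathbf h})$ is within $C_1+K\log(1+\sigma^4P)$ of $\mathcal R(P,\sigma)$, where $C_1$ depends only on $M$, $\gamma$ and $\kappa(\hat{\mathbf h})$.

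(ii) For every $n_c$, the region $\mathcal C_{\rm E}(n_c)$ is within $C\bar\kappa+K\log(1+\sigma^4P)$ of $\mathcal R(P,\sigma)$.

In particular, both gaps are bounded when $\sigma^2\le P^{-1/2}$.

*Theorem 2.3 (fast fading):* The region $\mathcal C_{\rm E}(1)$ is within

$$C\bar\kappa+\log_+\!\big(\sigma^2(1+L)^{K-1}\big)$$

of $\mathcal R(P,\sigma)$. In particular, the gap is bounded when $\sigma^2\le(\log(e+P))^{-(K-1)}$.

*Comments:*

(i) For $\sigma^2=P^{-\alpha}$ the capacity region is described by

$$\sum_{k\in\mathcal A}R_k\le\big(1+(|\mathcal A|-1)\alpha\big)\log P+O(1).$$

This holds for $0<\alpha\le1$ under fast fading. It holds for $1/2\le\alpha\le1$ in all the models of Definition 2.1.

(ii) Theorem 2.2(i) holds for every $\gamma<1$. Within its regime, tolerating a large outage probability gains only a bounded number of bits.

(iii) The converses use only an upper bound on the norms of the estimates. The smallest singular value enters through the direct part.

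### D. Impact of Channel Estimation Errors on the Sum Capacity

Taking all users in (2) gives the following.

*Corollary 2.4:* In the regimes of Theorems 2.2 and 2.3, the sum capacity equals

$$K\log(1+P)-(K-1)\log(1+\sigma^2P)+O(1).$$

Suppose that the coefficients are Ricean with unit scattering variance and are estimated as in [1, Sec. IV], with training signal-to-noise ratio $\mathrm{SNR}_T$. Then $\sigma^2=1/(1+\mathrm{SNR}_T)$. For $\sqrt P\le\mathrm{SNR}_T\le P$ the EIO sum capacity is therefore

$$\log P+(K-1)\log\mathrm{SNR}_T+O(1).$$

Up to the constant, each doubling of the training energy is worth $K-1$ bits, and no code can replace it.

## III. PROOF OF THE CODING THEOREMS AND THEIR CONVERSES

### A. Direct Part

This part is standard. Let $\mathbf v_1,\dots,\mathbf v_K$ be the columns of the pseudo-inverse of $\hat{\mathbf h}$. Put $q=\min\{P,\sigma^{-2}\}$ and $c=\min\{1,s_{\min}/\sqrt{2K}\}$. Send

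$$X=c\sum_{j=1}^K\mathbf v_j(S_0+S_j),$$

where the symbols $S_0\sim\mathcal{CN}(0,P)$ and $S_j\sim\mathcal{CN}(0,q)$ come from independent random codebooks. The power constraint holds.

User $k$ decodes $S_0$, subtracts it, and decodes $S_k$. Write $g_{kj}=\mathbf H_k^{\mathsf T}\mathbf v_j=\delta_{kj}+\sigma\mathbf G_k^{\mathsf T}\mathbf v_j$ and $g_{k0}=\sum_{j=1}^Kg_{kj}$. Set

$$\xi=\sum_{k}\Big[\log_+|cg_{k0}|^{-2}+\log_+|cg_{kk}|^{-2}+\log\Big(1+\sum_{j=1}^K|g_{kj}|^2\Big)+\log\Big(1+\sum_{j=1}^K|\mathbf G_k^{\mathsf T}\mathbf v_j|^2\Big)\Big].$$

The first decoding step supports the rate $\log(1+P/(1+q))-\xi\ge L-\log2-\xi$. Since $\sigma^2q\le1$, the second supports $\log(1+q)-\xi\ge B_P-\xi$. By (F2), $\mathbb E[\xi\,|\,\hat{\mathbf h}]\le C\kappa(\hat{\mathbf h})$.

Every point of $\mathcal R(P,\sigma)$ satisfies $\sum_k(R_k-B_P)_+\le L$. Dividing the rate of $S_0$ among the users therefore proves the direct part for $\mathcal C_{\rm E}(n_c)$.

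In the non-ergodic case, $\xi\le2C\kappa/\gamma$ with probability at least $1-\gamma/2$. On this event, for rates below the corresponding values, the error probability averaged over the codebooks tends to zero. By dominated convergence and Markov's inequality, some codebook has error probability at most $\epsilon$ outside a further set of probability $\gamma/2$. ∎

We now turn to the converses. It suffices to prove each inequality in (2) up to the stated gap. The single-user bound $R_k\le\log(1+P)+\text{const}$ settles the case $|\mathcal A|=1$, and also the case $\sigma^2P<1$. We may therefore assume $\sigma^2P\ge1$ and replace $B_P$ by $B$.

The arguments below do not require $X$ to be a function of the messages under consideration. They thus apply to any subset of users, and we write them for the full set.

### B. Converse for Arbitrary Coherence Time

Fix the estimates $\hat{\mathbf h}_t$, and put $p_t=\mathbb E|X_t|^2$ given these estimates. We replace each user by $K$ copies, whose differences point toward the other users.

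*Lemma 3.1:* For $1\le k,j\le K$ let $Y^{k,j}$ be the output of a deterministic channel sequence $\mathbf h^{k,j}_t$, with its own unit-variance noise. Suppose that

$$\mathbf h^{k,j}_t=\mathbf h^{k,k}_t+\sigma z^{k,j}_t\hat{\mathbf h}_{j,t},\qquad j\ne k,$$

for nonzero scalars $z^{k,j}_t$. Then

$$\sum_{k,j}I(W_k;Y^{k,j})\le\sum_{t,k}\Big[\log(1+\sigma^2|\hat{\mathbf h}_{k,t}|^2p_t)+\sum_j\log\big(1+\sigma^{-2}+|\mathbf h^{k,j}_t-\hat{\mathbf h}_{k,t}|^2p_t\big)+\sum_{j\ne k}\log\Big(1+\frac2{|z^{k,j}_t|^2}\Big)\Big]. \tag{3}$$

*Proof:* Let $T_{k,t}=\hat{\mathbf h}_{k,t}^{\mathsf T}X_t+N_{k,t}$, with independent noises $N_{k,t}\sim\mathcal{CN}(0,\sigma^{-2})$. Write $T=(T_1,\dots,T_K)$ and $Y^k=(Y^{k,1},\dots,Y^{k,K})$. Giving $T_k$ to a copy of user $k$ yields

$$I(W_k;Y^{k,j})\le I(W_k;T_k)+I(X;Y^{k,j}|T_k)-I(X;Y^{k,j}|T_k,W_k). \tag{4}$$

The copies are conditionally independent given $X$. Hence

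$$\sum_jI(X;Y^{k,j}|T_k,W_k)\ge I(X;Y^k|T_k,W_k)\ge I(X;T|T_k,W_k)-I(X;T|T_k,W_k,Y^k). \tag{5}$$

By the chain rule,

$$I(X;T|T_k,W_k)=I(X;T)-I(W_k;T)-I(X;T_k)+I(W_k;T_k).$$

Since $I(W_k;T_k)\le I(W_k;T)$, this gives

$$K\,I(W_k;T_k)-I(X;T|T_k,W_k)\le K\,I(W_k;T)-I(X;T)+I(X;T_k). \tag{6}$$

The messages are independent, so $\sum_kI(W_k;T)\le I(X;T)$. Thus the first two terms on the right of (6) have a nonpositive sum over $k$. Combining (4)–(6), we obtain

$$\sum_{k,j}I(W_k;Y^{k,j})\le\sum_k\Big[I(X;T_k)+\sum_jI(X;Y^{k,j}|T_k)+I(X;T|T_k,W_k,Y^k)\Big].$$

Now apply the Gaussian bound on differential entropy to the variables

$$T_{k,t},\qquad Y^{k,j}_t-T_{k,t},\qquad T_{j,t}-\frac{Y^{k,j}_t-Y^{k,k}_t}{\sigma z^{k,j}_t}.$$

The last of these is pure noise, of variance $\sigma^{-2}(1+2/|z^{k,j}_t|^2)$. The three bounds are the three terms of (3). ∎

*Proof of the converse in Theorem 2.2:* We construct the copies by resampling one coordinate of the error. Fix $k$, write $\mathbf G=\mathbf G_k$, and let $\mathbf u_j=\hat{\mathbf h}_j/|\hat{\mathbf h}_j|$. With independent $G'_j\sim\mathcal{CN}(0,1)$, put

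$$\mathbf G^k=\mathbf G,\qquad \mathbf G^j=\mathbf G+(G'_j-\mathbf u_j^\dagger\mathbf G)\,\mathbf u_j\quad(j\ne k),\qquad \mathbf h^{k,j}=\hat{\mathbf h}_k+\sigma\mathbf G^j .$$

Each $\mathbf G^j$ is $\mathcal{CN}(0,I_M)$. The hypothesis of Lemma 3.1 holds, with $|\hat{\mathbf h}_j|\,z^{k,j}\sim\mathcal{CN}(0,2)$.

For part (ii), perform this construction independently in each block. Every copy of user $k$ then has the statistics of user $k$. Divide (3) by $Kn$, and average over the errors and the estimates. Fano's and Jensen's inequalities give

$$\sum_kR_k\le L+K\log(1+\sigma^{-2}+M\sigma^2P)+C\bar\kappa\le L+KB+K\log(1+\sigma^4P)+C\bar\kappa .$$

For part (i), take a code as in Definition 2.1. Let $\Lambda$ be the set of values of $\mathbf G$ for which user $k$ has error probability at most $\epsilon$, so that $\Pr(\Lambda)\ge1-\gamma$. We need all $K$ copies to lie in $\Lambda$.

For $j\ne k$ let $\pi_j=\Pr(\mathbf G^j\in\Lambda\,|\,\mathbf G)$. This is also the conditional probability of $\mathbf G\in\Lambda$ given the projection of $\mathbf G$ onto $\mathbf u_j^\perp$. Therefore $\Pr(\mathbf G\in\Lambda,\ \pi_j<\delta)\le\delta$ for every $\delta>0$.

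Take $\delta=(1-\gamma)/K$. With probability at least $\delta$, we have $\mathbf G\in\Lambda$ and $\pi_j\ge\delta$ for all $j\neq k$. The $\mathbf G^j$ are conditionally independent given $\mathbf G$, so

$$\Pr(\mathbf G^1,\dots,\mathbf G^K\in\Lambda)\ge\delta^K .$$

Choose $\varrho=\varrho(M,\gamma)$ so that, with probability greater than $1-\delta^K$, all the numbers $|\mathbf G^j|$ and $(|\hat{\mathbf h}_j||z^{k,j}|)^{-1}$ are at most $\varrho$. Some realization has both properties. Fix one for each $k$, and apply Lemma 3.1 and Fano's inequality. Letting $n\to\infty$ and $\epsilon\to0$ gives

$$\sum_kR_k\le\log(1+s_{\max}^2\sigma^2P)+K\log(1+\sigma^{-2}+\varrho^2\sigma^2P)+(K-1)\log(1+2\varrho^2s_{\max}^2).$$

The right side is at most $L+KB+K\log(1+\sigma^4P)+C_1$. ∎

### C. Converse for Fast Fading

We again fix the estimates, and we put $\eta=1/(K-1)$.

*Normalization.* Consider one user at one time, and let $a=|\hat{\mathbf h}_k|$. Choose a unitary matrix $\mathbf Q$ with $\hat{\mathbf h}_k^{\mathsf T}\mathbf Q=(a,0,\dots,0)$, and set $\mathbf A=\mathrm{diag}(a+\sigma,\sigma,\dots,\sigma)\mathbf Q^\dagger$. Then

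$$\mathbf H_k^{\mathsf T}x=\tilde{\mathbf H}^{\mathsf T}\mathbf Ax,\qquad \tilde{\mathbf H}=(\nu,G_2,\dots,G_M),\qquad \nu=\frac{a+\sigma G_1}{a+\sigma},$$

where the $G_i$ are i.i.d. $\mathcal{CN}(0,1)$. Also $\sigma|x|\le|\mathbf Ax|\le(a+1)|x|$. Let $\Phi=\tilde{\mathbf H}/|\tilde{\mathbf H}|$.

We claim that the line $\mathbb C\Phi$ has density at most $C$ with respect to the uniform law on lines. In the coordinates $z=(G_2,\dots,G_M)/\nu$, the uniform law has density proportional to $(1+|z|^2)^{-M}$. The law of $\mathbb C\Phi$ has density

$$\pi^{1-M}\,\mathbb E\big[|\nu|^{2(M-1)}e^{-|\nu|^2|z|^2}\big].$$

This is bounded, because $\nu$ has bounded moments. The event $|\nu|\ge1/4$ contributes at most $C|z|^{-2M}$, since $x^Me^{-x}$ is bounded. The event $|\nu|<1/4$ also contributes at most $C|z|^{-2M}$, because the density of $\nu$ is bounded on that disc. Indeed, this is clear if $a\le\sigma$, and it follows from (F2) if $a>\sigma$. The claim is proved.

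For $\theta$ uniform on the unit sphere and $|u|^2=r>0$, the variable $\theta^{\mathsf T}u$ has density

$$p_r(z)=\frac{M-1}{\pi r}\Big(1-\frac{|z|^2}r\Big)^{M-2},\qquad |z|^2<r. \tag{7}$$

Together with the claim, this gives

$$\mathbb E\,e^{-|\Phi^{\mathsf T}u|^2}\le\frac C{1+|u|^2}\qquad\text{for all }u\in\mathbb C^M. \tag{8}$$

We now replace the output of user $k$ by

$$Y_{k,t}=\Phi_{k,t}^{\mathsf T}\mathbf A_{k,t}X_t+Z_{k,t}.$$

By (F1), this lowers the information about $W_k$ by at most $\sum_t\mathbb E\log_+|\tilde{\mathbf H}_t|^2\le Cn$.

Let $\bar Y_k$ be $Y_k$ with noise added so that the total noise variance is $e^B=\sigma^{-2}$. For a collection $U$ of messages, define

$$J_k(U)=I(X;Y_k|\Phi_k,U),\qquad \bar J_k(U)=I(X;\bar Y_k|\Phi_k,U),\qquad F_k(U)=J_k(U)-\bar J_k(U).$$

Thus $F_k(U)=I(X;Y_k|\bar Y_k,\Phi_k,U)$ measures how much of the lowest signal levels is occupied once $U$ is known. It lies in $[0,nB]$, and it does not increase when messages are added to $U$.

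A *cell of level* $j\in\{0,1,2,\dots\}$ is a half-open cube of the grid of side $e^{j/2}$ in $\mathbb C^M=\mathbb R^{2M}$. The next lemma bounds the cost of locating the input by a small multiple of the information in the lowest levels. It is proved in Appendix I.

*Lemma 3.2 (localization):* Let $X\in\mathbb C^M$ take finitely many values, and let $\Phi$ be as above and independent of $X$. Let $Y=\Phi^{\mathsf T}X+Z$, and let $\bar Y$ be its degraded version with noise variance $e^B$. There is a function $\Gamma$ of $(X,\Phi,Y)$, equal either to a cell containing $X$ or to a symbol $*$, such that

$$H(\Gamma|Y,\Phi)+\mathbb E\,\ell(\Gamma)\le\eta\,I(X;Y|\bar Y,\Phi)+(\lambda-\eta B)_++C .$$

Here $\ell(*)=\lambda$, and $\ell(Q)=2\log(1+j)$ for a cell $Q$ of level $j$.

*Lemma 3.3:* For $i\ne k$ and every collection $U$ of messages,

$$\bar J_i(U)\le J_k(U)+\eta F_k(U)+n(\lambda-\eta B)_++\mathcal E, \tag{9}$$

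where

$$\mathcal E=\sum_t\Big[C\kappa(\hat{\mathbf h}_t)+\frac{\log(1+4\sigma^2p_t)}{1+L}\Big].$$

*Proof:* Since $\mathcal E$ is concave in the powers, we may condition on a value of $U$ and drop it. We also fix a value of $\Phi_i$, and we omit the index $k$.

User $i$ then sees $\mathbf g_t^{\mathsf T}X_t$ for fixed vectors with $|\mathbf g_t|\le|\hat{\mathbf h}_{i,t}|+1$. Let $V_t$ be the Gaussian integer nearest to $\sigma\mathbf g_t^{\mathsf T}X_t/|\mathbf g_t|$. Given $V_t$, the signal in $\sigma\bar Y_{i,t}$ is known to within $|\mathbf g_t|$, and the noise has unit variance. Hence

$$I(X;\bar Y_i)\le H(V)+\sum_t\log(1+|\mathbf g_t|^2). \tag{10}$$

It remains to bound $H(V)$.

Let $S_t=(Y_s,\Phi_s)_{s\ne t}$. The pair $(X_t,S_t)$ is independent of $(\Phi_t,Z_t)$. Apply Lemma 3.2 to the conditional law of $\mathbf A_tX_t$ given $S_t$, and call the result $\Gamma_t$. Conditioning reduces differential entropy, so

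$$\sum_tI(X_t;Y_t|\bar Y_t,\Phi_t,S_t)\le I(X;Y|\bar Y,\Phi)=F .$$

It follows that

$$H(\Gamma|Y,\Phi)+\sum_t\mathbb E\,\ell(\Gamma_t)\le\eta F+n(\lambda-\eta B)_++Cn. \tag{11}$$

Let $O=(Y,\Phi,\Gamma)$, and let $X'$ be a conditionally independent copy of $X$ given $O$. Then $(X',O)$ has the law of $(X,O)$. Obtain $V'$ from $X'$ in the same way as $V$ from $X$. Since $X$ and $\Phi$ are independent,

$$\begin{aligned}
H(X)-I(X;Y|\Phi)-H(\Gamma|Y,\Phi)&\le H(X|O)=H(X'|X,O)\\
&\le H(X'|X,\Phi)=H(X'|X)-I(\Phi;X,X')\\
&\le H(V'|X)+H(X)-H(V)-I(\Phi;X,X').
\end{aligned}$$

The last step uses $H(X'|V')=H(X)-H(V)$. Rearranging,

$$H(V)\le J+H(\Gamma|Y,\Phi)+H(V'|X)-I(\Phi;X,X'). \tag{12}$$

Put $D_t=\lfloor\log(1+\sigma^2|X_t-X'_t|^2)\rfloor$. Given $D_t$, the difference $V'_t-V_t$ takes at most $Ce^{D_t}$ values. Therefore

$$H(V'|X)\le\sum_t\big[H(D_t)+\mathbb ED_t+C\big]. \tag{13}$$

Next let $\Delta_t=\mathbf A_t(X_t-X'_t)$. Then $\Phi_t^{\mathsf T}\Delta_t=Z'_t-Z_t$, where $Z'_t=Y_t-\Phi_t^{\mathsf T}\mathbf A_tX'_t$ has the law of $Z_t$. Hence $\mathbb E|\Phi_t^{\mathsf T}\Delta_t|^2\le4$.

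The Donsker–Varadhan inequality states that $I(\Phi_t;\Delta_t)\ge\mathbb Ef-\log\mathbb E_{\otimes}e^f$, where $\mathbb E_\otimes$ refers to the product of the marginals. Take $f=\log(1+|\Delta_t|^2)-|\Phi_t^{\mathsf T}\Delta_t|^2$, for which (8) gives $\mathbb E_\otimes e^f\le C$. The $\Phi_t$ are independent, so

$$I(\Phi;X,X')\ge\sum_tI(\Phi_t;\Delta_t)\ge\sum_t(\mathbb ED_t-C). \tag{14}$$

Finally we bound $H(D_t)$. The lengths $l(d)=\min\{2\log(1+d),\ \lambda+d/(1+L)\}$ satisfy $\sum_{d\ge0}e^{-l(d)}\le4$, so $H(D_t)\le\mathbb E\,l(D_t)+\log4$. If $\Gamma_t$ is a cell of level $j$, it contains both $\mathbf A_tX_t$ and $\mathbf A_tX'_t$, and so $D_t\le j+C$. Also $\mathbb ED_t\le\log(1+4\sigma^2p_t)$. Therefore

$$H(D_t)\le\mathbb E\,\ell(\Gamma_t)+\frac{\log(1+4\sigma^2p_t)}{1+L}+C. \tag{15}$$

Substitute (13)–(15) into (12), and use (10) and (11). This proves (9). ∎

*Proof of the converse in Theorem 2.3:* Let $I_k=I(W_k;Y_k|\Phi_k)$ and $U_k=(W_k,\dots,W_K)$, with $U_{K+1}=\emptyset$. By independence of the messages, for $k\ge2$,

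$$I_k\le J_k(U_{k+1})-J_k(U_k)\le nB+\bar J_k(U_{k+1})-J_k(U_k).$$

For the first user we retain the interference in its lowest levels:

$$I_1=F_1(\emptyset)-F_1(W_1)+I(W_1;\bar Y_1|\Phi_1)\le nB-F_1(W_1)+\bar J_1(U_2).$$

Add these inequalities, and apply Lemma 3.3 to each difference $\bar J_{k-1}(U_k)-J_k(U_k)$. Since $F_k(U_k)\le F_k(W_k)$, we get

$$\sum_kI_k\le nKB+\bar J_K(\emptyset)+\Big[\eta\sum_{k\ge2}F_k(W_k)-F_1(W_1)\Big]+n\big((K-1)\lambda-B\big)_++(K-1)\mathcal E. \tag{16}$$

The same bound holds for each cyclic relabeling of the users. Because $\eta=1/(K-1)$, the bracket in (16) averages to zero over these $K$ relabelings.

For every $k$ we have $\bar J_k(\emptyset)\le\sum_t[\log(1+\sigma^2p_t)+C\kappa(\hat{\mathbf h}_t)]$. Average over the estimates, and apply Jensen's and Fano's inequalities. The result is

$$\sum_kR_k\le L+KB+\big((K-1)\lambda-B\big)_++C\bar\kappa .$$

The third term equals $\log_+(\sigma^2(1+L)^{K-1})$, as required. ∎

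## IV. APPLICATION EXAMPLE: TWO USERS WITH ORTHOGONAL ESTIMATES

In this section $K=M=2$, $\hat{\mathbf h}=I_2$ and $\sigma^2P\ge1$. We show that both thresholds correspond to coding gains that actually occur. The achievable rates follow from standard random coding for single-user and multiple-access channels [22].

### A. Constant Channels with Two Possible Errors

Suppose that the channel of user 1 is $(1,0)$ or $(1,\sigma)$, and that the channel of user 2 is $(0,1)$ or $(\sigma,1)$. The channels are constant, and the code must work in every case. Let $C_{\rm sum}$ be the sum capacity.

*Proposition 4.1:* For $\sigma^2\le1/2$,

$$\tfrac12\min\{B,\log_+(\sigma^4P)\}-C\ \le\ C_{\rm sum}-(L+2B)\ \le\ 2\log(1+\sigma^4P)+C .$$

*Proof:* The upper bound is Lemma 3.1 with all $z^{k,j}_t=1$.

For the lower bound, let $w=\min\{B,\log_+(\sigma^4P)\}$. We superpose three layers of Gaussian codewords, with powers specified up to a common absolute factor.

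1. In half $i\in\{0,1\}$ of the block, each user is sent a separate codeword of power $P$. The beams are $(1,-i\sigma)$ for user 1 and $(-i\sigma,1)$ for user 2.
2. A common codeword of power $Pe^{-w}$ is sent on the beam $(1,1)$.
3. Private codewords of power $\sigma^{-2}$ are sent on the beams $(1,0)$ and $(0,1)$.

If $w=0$, omit the first layer. The rest is rate splitting, which achieves $L+2B-C$.

Now let $w>0$. Each user first decodes its own first-layer codewords. The interference has power $O(Pe^{-w})$, so this yields the rate $w-C$.

Whatever the channel is, the other user's first layer vanishes in one half of the block. In the other half it arrives with power $\sigma^2P$. The user decodes that codeword jointly with the common codeword, against noise of power $O(\sigma^{-2})$.

Per channel use of the whole block, the interfering codeword has rate $(w-C)/2$. Its individual multiple-access constraint holds because $w\le\log(\sigma^4P)$. The bounds on the common rate and on the sum of the two rates are both at least $L-w-C$. Hence the common rate $L-3w/2-C$ is achievable.

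After subtraction, the third layer gives each user the rate $B-C$. The total is $L+2B+w/2-C$. ∎

Thus, for $\sigma^2=P^{-\alpha}$ with $0<\alpha\le1$, rate splitting is DoF-optimal on this channel if and only if $\alpha\ge1/2$.

### B. Fast Ricean Fading

Now let the errors be Gaussian as in (1), with $n_c=1$, and let $C_{\rm sum}$ be the ergodic sum capacity.

*Proposition 4.2:*

$$\tfrac18\log_+\!\big(\sigma^2(1+L)\big)-C\ \le\ C_{\rm sum}-(L+2B)\ \le\ \log_+\!\big(\sigma^2(1+L)\big)+C .$$

The upper bound was proved in Section III-C. In view of Section III-A, for the lower bound we may assume that $\lambda\ge B$ and $P\ge96$.

Let $N$ be the largest integer with $16^N\le P/6$. Let $a_0,\dots,a_{2N-1}$ be independent and uniform on $\{0,1,\mathrm i,1+\mathrm i\}$. Define

$$r_j=\min\Big\{\frac12,\ \sigma\tan\frac{\pi(j-N)_+}{2N}\Big\},\qquad u=\sum_j2^ja_j,\qquad w=\sum_j2^jr_j\bar a_j,\qquad \mathbf U=(u,-w).$$

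Then $|\mathbf U|^2\le P/2$.

For a unit vector $\theta$, the equivocation $H(\mathbf U\,|\,\theta^{\mathsf T}\mathbf U+Z)$ depends only on $\zeta=\theta_1/\theta_2$. Call it $d(\zeta)$. The next lemma, proved in Appendix II, says that user 1 resolves this constellation, while at user 2 its points overlap heavily.

*Lemma 4.3:*

(i) If $|\zeta|\ge1$, then $d(\zeta)\le C$.

(ii) If $|\zeta|<1/2$, then $d(\zeta)\ge\lambda+B-4\log(1+|\zeta|/\sigma)-C$.

*Proof of Proposition 4.2:* Let $e_k=I(\mathbf U;\mathbf H_k^{\mathsf T}\mathbf U+Z\,|\,\mathbf H_k)$. Send a common codeword with i.i.d. $\mathcal{CN}(0,\frac P4I_2)$ symbols at all times. At odd times add a codeword for user 1, with symbols distributed as $\mathbf U$. At even times add a codeword for user 2, with the two coordinates exchanged.

Each user decodes the common codeword while treating the rest as noise. The output entropy is at least that of its Gaussian part, so this supports the rate $\log P-(e_1+e_2)/2-C$. Each user then decodes its own codeword, at rate $e_1/2$. Hence

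$$C_{\rm sum}\ge L+B+\tfrac12(e_1-e_2)-C. \tag{17}$$

Let $\zeta_k$ be the ratio of the first coordinate of $\mathbf H_k$ to the second. By (F1) and (F2), normalizing $\mathbf H_k$ to unit length changes $e_k$ by at most $C$. Therefore

$$e_1-e_2\ge\mathbb E\,d(\zeta_2)-\mathbb E\,d(\zeta_1)-C .$$

Both $\zeta_k$ have uniform phase, independent of their modulus. Put $x_k=|\zeta_k|^2/(1+|\zeta_k|^2)$. A Gaussian integral gives

$$\Pr(x_1\le x)=x\,e^{-(1-x)/\sigma^2},$$

and $x_2$ has the law of $1-x_1$. The density of $x_1$ is increasing. So the density of $\zeta_2$ exceeds that of $\zeta_1$ exactly on the disc $|\zeta|<1$. The excess mass on $|\zeta|<1/2$ is

$$\tau=1-\tfrac45e^{-1/(5\sigma^2)}-\tfrac15e^{-4/(5\sigma^2)} .$$

It satisfies $\tau\ge1/4$ and $(1-\tau)B\le C$. By (F2), we also have $\mathbb E\log(1+|\zeta_2|/\sigma)\le C$.

Use Lemma 4.3 on $|\zeta|<1/2$ and on $|\zeta|\ge1$, and use $d\ge0$ in between. This gives $e_1-e_2\ge\tau(\lambda+B)-C$. By (17),

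$$C_{\rm sum}-(L+2B)\ge\frac\tau2(\lambda-B)-(1-\tau)B-C\ge\frac18(\lambda-B)-C .$$

This is the lower bound. ∎

For this channel, the gap to $\mathcal R(P,\sigma)$ is therefore bounded if and only if $\sigma^2\log P$ is bounded above. For larger $K$ and orthonormal estimates, serving only two users shows that this condition remains necessary.

## V. SUMMARY AND DISCUSSION

We determined the capacity region of the $K$-user multi-antenna broadcast channel with estimation errors to within a constant, in two regimes. For $\sigma^2\le P^{-1/2}$ the result covers every coherence time, and it answers the broadcast question of [1] up to that constant. For fast fading it suffices that the error variance decay like $(\log P)^{-(K-1)}$. In both regimes the region is attained by rate splitting.

Several questions remain open.

- For constant channels with Gaussian errors and $\alpha<1/2$, our bounds do not meet. Proposition 4.1 shows that a tight converse there must use more of the error law than Lemma 3.1 does. The construction of Section IV-B suggests that it would involve Kakeya-type estimates in high dimension.
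- For $K\ge3$ and fast fading, the threshold on $\sigma^2$ lies between $(\log P)^{-(K-1)}$ and $(\log P)^{-1}$. We have not located it more precisely.
- We assumed equal error variances, and we did not optimize the constants.

## APPENDIX I

## PROOF OF THE LOCALIZATION LEMMA

Let $\mu$ be the law of $X$, and let $Q_j(x)$ be the cell of level $j$ that contains $x$. On the support of $\mu$, define

$$b(x)=\max_{j\ge0}\frac{\mu(Q_j(x))}{e^j(1+j)^4}.$$

Let $g_s$ be the $\mathcal{CN}(0,s)$ density. Given $\Phi=\theta$ and a real $m\ge0$, put

$$\rho_m(y)=\sum_x\mu(x)\,g_{e^m}(y-\theta^{\mathsf T}x).$$

Then $\rho=\rho_0$ is the density of $Y$, and $\rho_B$ is the density of $\bar Y$.

Let $\omega=\rho(Y)/b(X)$. Set $\Gamma=*$ if $\omega>e^\lambda$. Otherwise let $\Gamma$ be the cell of lowest level that attains the maximum in $b(X)$.

*Step 1: the cost of $\Gamma$.* We show that

$$H(\Gamma|Y,\Phi)+\mathbb E\,\ell(\Gamma)\le\mathbb E\min\{\lambda,\log_+\omega\}+C. \tag{18}$$

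For a cell $Q$ of level $j$ and center $x_Q$, let

$$q_Q(y)=\frac{\mu(Q)}{2(1+j)^2}\,g_{e^j}(y-\theta^{\mathsf T}x_Q),\qquad \hat\rho=\sum_Qq_Q .$$

Since $\int\hat\rho\le1$, we have $\mathbb E[\hat\rho(Y)/\rho(Y)]\le1$.

Given $(Y,\Phi)$, assign probability $1/2$ to $*$ and probability $q_Q(Y)/(2\hat\rho(Y))$ to $Q$. The conditional entropy of $\Gamma$ is at most the mean negative log-probability under this assignment. If $\Gamma=*$, the negative log-probability plus $\ell(\Gamma)$ equals $\lambda+\log2$. If $\Gamma=Q$, it equals

$$\log\frac{4\pi\hat\rho(Y)}{b(X)}+e^{-j}|Y-\theta^{\mathsf T}x_Q|^2\le\log\omega+\frac{\hat\rho(Y)}{\rho(Y)}+2|Z|^2+C .$$

Taking expectations proves (18).

*Step 2: heavy overlap forces a flat output density.* We show that, for all real $m\ge1$ and $t\ge1$,

$$\Pr\big\{\rho(Y)>t\,(\rho_m(Y)+m^5b(X))\big\}\le Ct^{-1/2}. \tag{19}$$

Given $\Phi$, this probability depends only on the line $\mathbb C\Phi$. That line has bounded density, so we may assume that $\Phi$ is uniform.

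For $i\in\mathbb Z$, let $\mu_i$ be the restriction of $\mu$ to $\{e^{i-1}<b\le e^i\}$. Define $\rho^i$ and $\rho^i_m$ from $\mu_i$ in the same way as $\rho$ and $\rho_m$ from $\mu$. By the definition of $b$, every cell $Q$ of level $j$ satisfies

$$\mu_i(Q)\le e^{i+j}(1+j)^4. \tag{20}$$

With $s=e^m$ and $\psi=g_2-2g_{1+s}+g_{2s}$, we have

$$\int|\rho^i-\rho^i_m|^2\,dy=\sum_{x,x'}\mu_i(x)\mu_i(x')\,\psi\big(\Phi^{\mathsf T}(x-x')\big).$$

The function $\psi$ satisfies

$$|\psi|\le1,\qquad \int\psi=0,\qquad \int|\psi|\le4,\qquad \int|z|^2|\psi(z)|\,dz\le8s .$$

The density (7), extended by zero, satisfies $p_r\le C/r$ and $|p_r(z)-p_r(0)|\le C|z|^2/r^2$ for all $z$. Hence, with $r=|x-x'|^2$,

$$\big|\mathbb E\,\psi\big(\Phi^{\mathsf T}(x-x')\big)\big|\le C\min\{1,\ 1/r,\ s/r^2\}.$$

Fix $x$, and group the points $x'$ by the least $j\ge0$ with $r\le e^j$. Each group meets at most $3^{2M}$ cells of level $j$. By (20),

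$$\mathbb E\int|\rho^i-\rho^i_m|^2\,dy\le C\mu_i(\mathbb C^M)\,e^i\sum_{j\ge0}(1+j)^4\min\{1,e^{m-j}\}\le Cm^5e^i\mu_i(\mathbb C^M).$$

Consequently the function $\mathcal V=\sum_i|\rho^i-\rho^i_m|^2/(m^5e^i)$ satisfies $\mathbb E\int\mathcal V\,dy\le C$.

Let $\mathcal I(y)$ be the set of $i$ with $\rho(y)>t(\rho_m(y)+m^5e^{i-1})$. The probability in (19) is at most $\mathbb E\int\sum_{i\in\mathcal I(y)}\rho^i(y)\,dy$. If $\mathcal I(y)$ is nonempty, then $\rho_m\le\rho/t$, and summing a geometric series gives $\sum_{i\in\mathcal I(y)}m^5e^i\le5\rho/t$. By the Cauchy–Schwarz inequality,

$$\sum_{i\in\mathcal I(y)}\rho^i\le\rho_m+\sum_{i\in\mathcal I(y)}|\rho^i-\rho^i_m|\le\frac\rho t+\Big(\frac{5\rho\,\mathcal V}t\Big)^{1/2}.$$

Integrate, and apply the Cauchy–Schwarz inequality once more. This proves (19).

*Step 3: a pointwise bound.* Put $c_m=\log(e^m\rho_m(Y)/\rho(Y))$. The function $sg_s$ increases with $s$, so $c_m$ is nondecreasing in $m$, and $c_0=0$. We show that

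$$\mathbb E\min\{\eta B,\log_+\omega\}\le\eta\,\mathbb E\,c_B+C. \tag{21}$$

This is trivial for $B<1$, so let $B\ge1$. Define

$$\chi_m=\max\Big\{1,\frac{\rho(Y)}{\rho_m(Y)+m^5b(X)}\Big\},\qquad \chi=\max\Big\{\chi_B,\ \sup_{m=1,2,\dots}\frac{\chi_m}{m^3}\Big\}.$$

By (19) and the union bound, $\Pr(\chi>t)\le Ct^{-1/2}$. Hence $\mathbb E\log\chi\le C$.

The definition of $\chi_m$ gives $e^{c_m-m}+m^5/\omega\ge1/\chi_m$. Therefore

$$c_m<m-\log(2\chi_m)\quad\Longrightarrow\quad\omega\le2\chi_mm^5. \tag{22}$$

If $c_B\ge B-\log(2\chi)$, then $\eta B\le\eta c_B+\log(2\chi)$.

Otherwise, let $m$ be the least positive integer with $m-\log(2\chi m^3)>c_B$. Then $m\le C(1+c_B+\log\chi)$. If $m\le B$, then $c_m\le c_B$, and (22) applies at $m$. If $m>B$, then (22) applies at $B$. In either case $\omega\le2\chi m^8$, and so

$$\log_+\omega\le8\log(1+c_B)+C(1+\log\chi)\le\eta c_B+C(1+\log\chi).$$

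Taking expectations over the two cases proves (21).

*Step 4: back to mutual information.* Fix $\Phi$, and let $\Sigma$ be the square of the grid of side $e^{B/2}$ in $\mathbb C$ that contains $Y$. The density $\rho_B$ is a mixture of translates of $g_{e^B}$. Hence the suprema of $e^B\rho_B$ over the squares have sum at most $C$. Gibbs' inequality then gives

$$H(\Sigma|\Phi)\le-\mathbb E\log\rho_B(Y)-B+C .$$

The mean square distance from $\bar Y$ to the center of $\Sigma$ is at most $Ce^B$. Thus

$$h(\bar Y|\Phi)\le H(\Sigma|\Phi)+B+C\le-\mathbb E\log\rho_B(Y)+C .$$

It follows that

$$\mathbb E\,c_B\le B+h(Y|\Phi)-h(\bar Y|\Phi)+C=I(X;Y|\bar Y,\Phi)+C. \tag{23}$$

Finally, $\min\{\lambda,\log_+\omega\}\le(\lambda-\eta B)_++\min\{\eta B,\log_+\omega\}$. Lemma 3.2 now follows from (18), (21) and (23). ∎

## APPENDIX II

## PROJECTIONS OF THE CONSTELLATION

We prove Lemma 4.3. Write $u_j=\sum_{i\le j}2^ia_i$. The real and imaginary parts of $u_j$ are uniform on $\{0,\dots,2^{j+1}-1\}$.

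*Part (i).* Here $|\theta_1|^2\ge1/2$, so the receiver observes $u-w/\zeta$ in noise of variance at most $2$. Let $V$ be the Gaussian integer nearest to $u-w/\zeta$. Its entropy given the observation is at most $C$. It therefore suffices to bound

$$H(\mathbf U|V)=\sum_jH(a_j|V,a_{j+1},\dots,a_{2N-1}).$$

The conditioning variables in the $j$-th term determine, to within distance $1$, the number

$$u_j-\frac{r_j}\zeta\bar u_j+\frac1\zeta\sum_{i<j}2^i(r_j-r_i)\bar a_i .$$

Since $|r_j/\zeta|\le1/2$, the real-linear map $z\mapsto z-r_j\bar z/\zeta$ has an inverse of norm at most $2$. Applying this inverse gives an estimate of $u_j$ with error at most

$$\delta_j=2+3\sum_{i<j}2^i(r_j-r_i).$$

The estimate determines $a_j$ unless its real or imaginary part is within $\delta_j$ of $2^j$. This event is determined by the conditioning variables. It forces the corresponding part of $u_j$ to lie within $2\delta_j$ of $2^j$, so it has probability at most $C2^{-j}\delta_j$. The $j$-th term is therefore at most $C2^{-j}\delta_j$.

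The sequence $r_j$ is nondecreasing and lies in $[0,1/2]$. Hence

$$\sum_j2^{-j}\delta_j\le4+3\sum_{m\ge1}2^{-m}\sum_{j\ge m}(r_j-r_{j-m})\le4+\frac32\sum_{m\ge1}m2^{-m}=7 ,$$

which proves (i).

*Part (ii).* Put

$$v=1+\frac{|\zeta|}\sigma,\qquad \beta=\frac{2\sigma v^2}N,\qquad j=N+\Big\lfloor\frac{2N}\pi\arctan\frac{|\zeta|}\sigma\Big\rfloor .$$

Then $N\le j\le2N-1$. The mean value theorem gives $0\le|\zeta|-r_i\le(j-i+1)\beta$ for all $i\le j$.

The receiver observes $\theta_2(\zeta u-w)+Z$. The digits $a_0,\dots,a_j$ contribute to $\zeta u-w$ the amount

$$\big(\zeta u_j-|\zeta|\bar u_j\big)+\sum_{i\le j}2^i(|\zeta|-r_i)\bar a_i .$$

The map $z\mapsto\zeta z-|\zeta|\bar z$ has real rank at most one. So the first term lies on a fixed segment of length $C2^j|\zeta|$. The second term has modulus at most $C2^j\beta$.

The remaining digits have entropy $(2N-1-j)\log4$. Applying the Gaussian capacity bound along the segment and across it gives

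$$I(\mathbf U;\theta^{\mathsf T}\mathbf U+Z)\le(2N-1-j)\log4+\log\big(1+C2^j(|\zeta|+\beta)\big)+\log\big(1+C2^j\beta\big).$$

The assumption $\lambda\ge B$ gives $\sigma^{-2}\le1+L\le CN$. Hence $2^j\beta\ge2^N\sigma/N\ge1/C$, and the two additive ones can be absorbed into the constants. Also $(|\zeta|+\beta)\beta\le6\sigma^2v^4/N$. Since $H(\mathbf U)=2N\log4$, we conclude that

$$d(\zeta)\ge\log\frac N{\sigma^2v^4}-C\ge\lambda+B-4\log v-C .$$

This proves (ii). ∎
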